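\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Div}{\nabla\cdot}
\newcommand{\Curl}{\nabla\times}
\newcommand{\uu}{\underline u}
\newcommand{\uG}{\underline{\mathcal G}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Minimization variational principles for acoustics, elastodynamics, and electromagnetism in inhomogeneous bodies with lossless phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimization principles of Milton, Seppecher and Bouchitt\'e for time-harmonic waves require loss throughout the body. We determine when lossless phases can be admitted while keeping the integrand local and the trial fields independent of the geometry. In two-dimensional acoustics this is always possible. In three dimensions it is possible at all frequencies if and only if the lossless phases have the same density (acoustics), have the same shear modulus (elastodynamics), or are identical (electromagnetism). The phases are isotropic, and solids lossy only in the bulk modulus and media lossy only in the permeability are set aside. When the condition holds one quadratic functional serves for every measurable arrangement of the phases. When it fails there is no local minimization principle at high frequency, because mixtures of two lossless phases, however small their contrast, can trap a wave perfectly. An application to tomography is given.
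\end{abstract}

\noindent Keywords: variational principles, acoustics, elastodynamics, electromagnetism, unique continuation

\section{Introduction}
The model for the principles studied here is that of Dirichlet. If a conductor $\Gamma$ consists of phases with conductivities $\sigma_j$ and characteristic functions $\chi_j$, the power it dissipates is
\begin{equation}\label{dir}
W=\min_{\underline V}\sum_j\int_\Gamma\chi_j\,\sigma_j|\nabla\underline V|^2,
\end{equation}
where $\underline V$ has the applied boundary values. The minimum can be measured, and neither the trial potentials nor the integrand attached to a phase depend on the arrangement of the phases. One trial potential therefore bounds the response of every arrangement. Conversely, one measurement gives linear inequalities for the unknown $\chi_j$ (Berryman and Kohn 1990).

Cherkaev and Gibiansky (1994) found principles with these properties for lossy media in quasistatics. Milton, Seppecher and Bouchitt\'e (2009) obtained them for acoustic, elastic and electromagnetic waves, and Milton and Willis (2010) allowed general boundary conditions. If $\G=Z\mathcal F$ is the constitutive law, and a prime and a double prime mark real and imaginary parts, their integrand is
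\begin{equation}\label{msb}
\mathcal F'\cdot Z''\mathcal F'+(\G'-Z'\mathcal F')\cdot(Z'')^{-1}(\G'-Z'\mathcal F').
\end{equation}
It requires $Z''\geq\alpha I>0$ everywhere, possibly after $Z$ is multiplied by a constant $e^{i\theta}$. Both papers treat a lossless region by requiring the trial fields to solve the wave equation there exactly. The trial fields then depend on the geometry. Thus even an absorbing object of unknown shape in air has no principle like \eqref{dir} in this theory.

Without loss, convexity can be restored by adding a squared residual to a stationary functional. This idea underlies the bivariational bounds of Barnsley and Robinson (1974). Makrakis et al.\ (2025) use it, together with Morawetz identities as in Moiola and Spence (2014), to obtain minimization principles for the homogeneous Helmholtz equation in star-shaped domains. We use it too. The difficulty is that the weight of the residual must exceed the norm of the Green's operator, which depends on the geometry. For a given acoustic medium, finiteness of this norm follows from unique continuation when that is available (Graham and Sauter 2020). We need a bound that holds for all arrangements at once.

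In this paper we give a necessary and sufficient condition on the phases for such a bound, and show that it is also the condition for any local principle to exist (Theorem \ref{main}). In particular the loss hypothesis can be removed altogether in two-dimensional acoustics, and hence for antiplane, TE and TM waves. In three dimensions it can be greatly weakened but cannot be removed.

The obstruction is a compactly supported wave. Pli\'s (1963) and Miller (1974) showed that unique continuation can fail for anisotropic scalar equations, and Filonov (2001) constructed a compactly supported eigenfunction; see also Krymskii, Logunov and Pagano (2025). We borrow their device of passing a solution through modes of increasing wavenumber. Demchenko (2012) gave an example for Maxwell's equations with anisotropic permittivity and permeability. Eller and Karabash (2024) noted that it is a cavity with infinite quality factor, and asked whether its coefficients can be produced by homogenizing available materials. We show that coefficients with the same property can be produced from any two distinct lossless materials. This calls for waves in almost homogeneous media in which all but one of the moduli are exactly constant, and these are constructed in section \ref{waves}.

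\section{General Theory}
Let $\Gamma\subset\mathbb R^d$ be a bounded, simply connected Lipschitz domain with connected boundary. At frequency $\omega>0$ the three wave equations have the form
\begin{equation}\label{wave}
\D^*(A\D u)-\omega^2Mu=h,
\end{equation}
with the identifications
\[
\begin{array}{llll}
\text{acoustics, } d=2,3: & \D=\nabla, & A=1/\rho, & M=1/\kappa,\\
\text{elastodynamics, } d=3: & \D u=\epsilon(u), & A\epsilon=\kappa(\tr\epsilon)I+2\mu\,\epsilon^{\rm dev}, & M=\rho,\\
\text{electromagnetism, } d=3: & \D=\Curl{}, & A=1/\mu, & M=\varepsilon .
\end{array}
\]
Here $\epsilon(u)$ is the strain and $\epsilon^{\rm dev}$ its trace-free part. Let $u_\partial$ be the boundary trace of $u$ (the tangential trace in electromagnetism). Fix $\eta>0$ and set
\begin{equation}
\sqcap u=(\D u,\,u,\,u_\partial),\qquad Z={\rm diag}(-A,\ \omega^2M,\ i\eta).
\end{equation}
We regard $\sqcap u$ as an element of $\mathcal H=L^2(\Gamma)\times L^2(\Gamma)\times L^2(\partial\Gamma)$, and write $\langle\cdot,\cdot\rangle$ for the $L^2$ pairing without complex conjugation. Let $V$ be the Hilbert space of fields with $\|u\|\equiv\|\sqcap u\|<\infty$. It is $H^1$ in the first two cases, by Korn's inequality in the second. Given square integrable sources $h$ in $\Gamma$ and $q$ on $\partial\Gamma$, we seek $u\in V$ with
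\begin{equation}\label{weak}
B(u,v)+\ell(v)=0\quad\forall v\in V,
\end{equation}
where
\[
B(u,v)=\langle Z\sqcap u,\sqcap v\rangle,\qquad \ell(v)=\int_\Gamma h\cdot v-\int_{\partial\Gamma}q\cdot v_\partial .
\]
This is \eqref{wave} with an impedance condition, which in acoustics reads $-A\partial_nu+i\eta u=q$. Any wave in $\Gamma$ with square integrable boundary fields solves \eqref{weak} for some $q$. The form $B$ is symmetric, and we assume only that the body is passive: $Z''\geq0$.

As trial fields we take any $\uu\in V$ and any $\uG\in\mathcal H$ such that
\begin{equation}\label{con}
\langle\uG,\sqcap v\rangle+\ell(v)=0\quad\forall v\in V.
\end{equation}
In acoustics, for example, this says $\uG=(\underline G,\ \Div\underline G-h,\ q-\underline G\cdot n)$ for some vector field $\underline G$. The moduli do not enter. Consider the functional
\begin{equation}\label{Y}
Y_\gamma(\uu,\uG)=[B(\uu,\uu)+2\ell(\uu)]''+\gamma\|r\|^2,\qquad r=\uG-Z\sqcap\uu .
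\end{equation}
If $Z''$ is invertible and $\gamma\|r\|^2$ is replaced by $\langle r',(Z'')^{-1}r'\rangle$, then by \eqref{con} all terms containing $\uu''$ cancel. What remains is the integral of \eqref{msb} plus the source terms. So \eqref{Y} differs from the functional for lossy bodies only in the weight given to the residual.

Let $g$ be the least constant, possibly infinite, such that $\|w\|\leq g\|B(w,\cdot)\|_{V^*}$ for all $w\in V$. If $g$ is finite then \eqref{weak} has a unique solution, since $w\mapsto B(w,\cdot)$ is injective with closed range and, by symmetry, has dense range. We claim that then
\begin{equation}\label{vp}
\ell(u)''=\min_{\uu,\,\uG}Y_\gamma(\uu,\uG)\qquad\text{for every }\gamma>g,
\end{equation}
that the only minimizer is $(u,Z\sqcap u)$, and that $Y_\gamma$ is unbounded below when $\gamma<g$.

To see this put $w=\uu-u$. By \eqref{weak} and \eqref{con} we have $B(w,v)=-\langle r,\sqcap v\rangle$ for all $v$. Hence $\sqcap w=-Kr$, where the Green's operator $K$ is symmetric on $\mathcal H$ and has norm $g$. Expanding about $u$ gives
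\begin{equation}\label{id}
Y_\gamma(\uu,\uG)-\ell(u)''=\gamma\|r\|^2+\langle r,Kr\rangle''\geq(\gamma-g)\|r\|^2 .
\end{equation}
Since $r=0$ only at the solution, \eqref{vp} follows. Every $r\in\mathcal H$ comes from some trial pair. By polarization the supremum of $|\langle r,Kr\rangle|$ over unit vectors is $g$, and the phase of $r$ is free. This proves the last assertion.

When $h$ and $q$ are real, taking $v=\overline u$ in \eqref{weak} shows that the minimum is $\langle\overline{\sqcap u},Z''\sqcap u\rangle$. Up to a constant factor this is the mean power dissipated in the body and its absorbing boundary.

There are two cases in which $g$ is easy to estimate. First, if $(e^{i\theta}Z)''\geq\alpha I$ in $\Gamma$, the imaginary parts of $B(w,\overline w)$ and $e^{i\theta}B(w,\overline w)$ give $g\leq2/\alpha+1/\eta$. So \eqref{vp} covers all passive bodies of the earlier theory. Second, suppose a reference body $Z_0$ has constant $g_0<\infty$ and that $|(Z-Z_0)F|^2\leq\beta\,\overline F\cdot Z''F$ pointwise for all $F$. With $b=\|B(w,\cdot)\|_{V^*}$ we then have $\|w\|\leq g_0b+g_0(\beta b\|w\|)^{1/2}$, whence
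\begin{equation}\label{expl}
g\leq2g_0+\beta g_0^2 .
\end{equation}
For non-magnetic lossy objects of any shape in a lossless host $\varepsilon_0$, one may take the empty host as reference and $\beta=\omega^2\max_j|\varepsilon_j-\varepsilon_0|^2/\varepsilon_j''$. This ratio is the material figure of merit of Miller et al.\ (2016).

From now on we are given finitely many passive isotropic phases, each of whose moduli is either positive or non-real. A phase is \emph{lossless} if all its moduli are positive. A \emph{body} is any partition of $\Gamma$ into measurable sets, with characteristic functions $\chi_j$, occupied by these phases.

We say there is a \emph{local minimization principle} if, for $q=0$ and each $h\in L^2(\Gamma)$, every body has a solution $u$ of \eqref{weak}, and
\begin{equation}\label{loc}
\ell(u)''=\inf_{\xi\in\mathcal X}\Big[\Phi_0(\xi)+\sum_{j\geq1}\int_\Gamma\chi_j(x)\,\Phi_j(\xi,x)\,dx\Big].
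\end{equation}
The set $\mathcal X$ of trial objects, the real numbers $\Phi_0(\xi)$ and the real integrable functions $\Phi_j(\xi,\cdot)$ may depend on $h$, but not on the body. They are otherwise arbitrary, so auxiliary fields, higher derivatives and non-quadratic integrands are all allowed. Clearly \eqref{vp} has this form if one $\gamma$ serves for all bodies.

\begin{theorem}\label{main}
Let (C) be the following condition on the phases.
\begin{itemize}
\item Acoustics: $d=2$, or all lossless phases have the same density.
\item Elastodynamics: all lossless phases have the same shear modulus.
\item Electromagnetism: there is at most one lossless phase.
\end{itemize}
(i) Suppose (C) holds. Suppose also that no phase has $\kappa$ as its only non-real modulus in elastodynamics, or $\mu$ as its only non-real modulus in electromagnetism. Then for every $\Gamma$, $\omega$ and $\eta$ there is a single $\gamma$ for which the principle \eqref{vp} holds for all bodies and all sources.

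\noindent(ii) Suppose (C) fails. Then there is $R_0$, depending only on the phases, such that no local minimization principle exists when $\Gamma$ contains a ball of radius $R_0/\omega$.
\end{theorem}

Part (i) is proved in section \ref{exist}, and part (ii) in sections \ref{waves} and \ref{two}. The proof of (i) is by compactness, so outside the two cases above it gives no formula for $\gamma$. We do not settle the case where (C) holds but a phase of the excluded kind is present.

\section{Existence of the principles for acoustics, elastodynamics and electromagnetism}\label{exist}
We use two standard facts about H-convergence (Allaire 2002; Tartar 2009). A bounded, uniformly elliptic sequence of real symmetric tensor fields $a_n$ has a subsequence with a symmetric, uniformly elliptic H-limit $a_*$. Moreover
\begin{equation}\label{H}
X_n\rightharpoonup X\ \text{in }L^2\quad\text{implies}\quad a_nX_n\rightharpoonup a_*X,
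\end{equation}
provided $\Curl X_n$ and $\Div(a_nX_n)$ are precompact in $H^{-1}_{\rm loc}$. The same holds in elasticity, with the condition on the curl replaced by $X_n=\epsilon(u_n)$ for $u_n$ bounded in $H^1$.

We also use that each of the following equations, with real bounded measurable coefficients, has no non-zero compactly supported solution in $H^1(\mathbb R^d)$:
\begin{itemize}
\item $\Div(a\nabla w)+cw=0$ with $a$ uniformly elliptic and $d=2$ (Alessandrini 2012);
\item $\Delta w+cw=0$ (H\"ormander 1985, section 17.2);
\item $\Div[2\mu_0\epsilon(w)+\lambda(\Div w)I]+cw=0$ with $\mu_0>0$ constant and $\lambda+2\mu_0$ bounded below by a positive number (Lin, Nakamura, Uhlmann and Wang 2011).
\end{itemize}

By \eqref{vp} it is enough to bound $g$ over all bodies. If there is no bound, there are bodies $B_n$ and fields $w_n$ with
\begin{equation}\label{seq}
\|w_n\|=1,\qquad\|B_n(w_n,\cdot)\|_{V^*}\to0 .
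\end{equation}
We pass to subsequences without comment. The imaginary part of $B_n(w_n,\overline w_n)$ shows that $(w_n)_\partial\to0$. It also shows that, in any phase, a field component multiplied by a non-real modulus tends to zero in $L^2$. In particular
\begin{equation}\label{small}
\int_{\Omega_n}|w_n|^2\to0,
\end{equation}
where $\Omega_n$ is the set on which $M$ is non-real.

It follows that each non-real modulus may be replaced by any positive number without disturbing \eqref{seq}. We use the corresponding modulus of one lossless phase, labelled $0$, or of an arbitrary lossless material if there is no such phase. The sets $\Omega_n$ are left as they were. All moduli are now positive, and by the hypotheses of (i):
\begin{itemize}
\item in three-dimensional acoustics, $\rho_n=\rho_0$ outside $\Omega_n$;
\item in elastodynamics, $\mu_n=\mu_0$ outside $\Omega_n$;
\item in electromagnetism, $\mu_n=\mu_0$ outside $\Omega_n$ and $\varepsilon_n=\varepsilon_0$ everywhere.
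\end{itemize}

Let $w_n\rightharpoonup w$ in $V$. The convergence is strong in $L^2(\Gamma)$. In the first two cases this is Rellich's theorem. In electromagnetism write $w_n=\nabla p_n+w_n^0$ with $p_n\in H^1_0$ and $\Div w_n^0=0$. Testing \eqref{seq} with $\nabla\overline p_n$ gives $\nabla p_n\to0$, while divergence-free fields bounded in $V$ are bounded in $H^{1/2}$ (Costabel 1990).

The real part of $B_n(w_n,\overline w_n)$ now shows that $w\neq0$. Let $J$ be the weak limit of $A_n\D w_n$ and $M_*$ the weak$^*$ limit of $M_n$. Since $w_\partial=0$, the limit of \eqref{seq} says that $w$ and $J$, extended by zero, satisfy
\begin{equation}\label{lim}
\D^*J=\omega^2M_*w\qquad\text{in }\mathbb R^d .
\end{equation}
Also $w\in H^1(\mathbb R^d)$. In electromagnetism this is because $\Curl w\in L^2(\mathbb R^3)$ and \eqref{lim} gives $\Div w=0$.

In two-dimensional acoustics \eqref{H} gives $J=A_*\nabla w$. Unique continuation, applied to $w'$ and $w''$, gives $w=0$, a contradiction.

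In the other cases we first show that
\begin{equation}\label{L1}
\int_{\Omega_n}|\D w_n|\to0 .
\end{equation}
Let $\theta$ and $m$ be the weak limits of the characteristic function of $\Omega_n$ and of $|\D w_n|$. Test \eqref{seq} with $\phi\overline w_n$ and \eqref{lim} with $\phi\overline w$, where $0\leq\phi\in C_c^\infty(\Gamma)$. The strong convergence of $w_n$ gives
\[
\int\phi\,A_n\D w_n\cdot\D\overline w_n\to\int\phi\,J\cdot\D\overline w .
\]
By lower semicontinuity, $m^2\leq C\,J\cdot\D\overline w$ almost everywhere. By \eqref{small}, $w=0$ almost everywhere on $\{\theta>0\}$. Hence $\nabla w=0$ and $m=0$ almost everywhere on that set, and the integral of $|\D w_n|$ over it tends to zero. The measure of $\Omega_n\cap\{\theta=0\}$ also tends to zero, so \eqref{L1} follows from the Cauchy--Schwarz inequality.

In acoustics and electromagnetism \eqref{L1} gives $J=A_0\D w$. Then \eqref{lim} takes the form $\Delta w+cw=0$, and again $w=0$.

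In elastodynamics \eqref{L1} shows that replacing $\mu_n$ by $\mu_0$ changes the stress by a term tending to zero in $L^1$, and so in $L^{3/2}$. With $p_n=(\kappa_n+4\mu_0/3)\Div w_n$ we therefore have
\[
\nabla p_n-\mu_0\Curl\Curl w_n+\omega^2\rho_nw_n\to0\quad\text{in }W^{-1,3/2}(\Gamma).
\]
Taking the divergence, $\Delta p_n$ is precompact in $W^{-2,3/2}(\Gamma)$. Thus $p_n$ converges in $L^{3/2}_{\rm loc}$ to some $p$. Consequently $\Div w=\zeta p$, where $\zeta$ is the weak$^*$ limit of $(\kappa_n+4\mu_0/3)^{-1}$, and
\[
J=2\mu_0\epsilon(w)+(\zeta^{-1}-2\mu_0)(\Div w)I .
\]
Now \eqref{lim} is a Lam\'e system with constant shear modulus, so $w=0$. This completes the proof of part (i).

\section{Compactly supported waves in almost homogeneous media}\label{waves}
In this section all fields are real, a dot denotes $d/dt$, and $\lesssim$ and $O(\delta)$ involve absolute constants. We will prove the following.

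\begin{theorem}\label{modes}
For every sufficiently small $\delta>0$, each of the following pointwise systems has a non-zero solution in $C_c^\infty(\mathbb R^3)$:
\begin{align}
&\Div J+p=0,\qquad|J-\nabla p|\lesssim\delta|\nabla p|;\label{ma}\\
&|\Curl E-E|\lesssim\delta|E|;\label{mb}\\
&\Div\sigma+u=0,\quad\sigma=\sigma^T,\quad\tr\sigma=\Div u=0,\quad|\sigma-2\epsilon(u)|\lesssim\delta|\epsilon(u)|;\label{mc}\\
&|\Curl\Curl E-E|\lesssim\delta|E|.\label{md}
\end{align}
\end{theorem}

We call the left side of each inequality the residual. We first work in right-handed Cartesian coordinates $(x,y,t)$, with fields periodic in $x$ and $y$ and supported in a slab $|t|\leq T$. Afterwards the slab is bent into a torus.

\subsection*{The profiles}
Take a large integer $N$. List in increasing order the numbers $2^km/N$ with integers $k\geq0$ and $N\leq m<2N$. Call them $n_0<n_1<\cdots$, starting from the first for which $(n_0^2-1)^{1/2}\geq\delta$, and put $\nu_j=(n_j^2-1)^{1/2}$. For $N$ large, depending on $\delta$,
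\begin{equation}
\delta\leq\nu_0\leq2\delta,\qquad\nu_{j+1}\leq(1+\delta)\nu_j,\qquad\delta n_j/2\leq\nu_j\leq n_j,\qquad n_{j+N}=2n_j .
\end{equation}
Each ratio $n_{j+1}/n_j$ equals $(m+1)/m$ for some $N\leq m<2N$, and is at most $1+\delta$.

Next take $L$ large and set
\[
l_j=L/(j+1)^2,\qquad\tau_0=4l_0,\qquad\tau_j=\tau_{j-1}+2l_{j-1}+3l_j .
\]
The $\tau_j$ increase to a finite limit $T$. Since $\nu_j$ grows geometrically,
\begin{equation}\label{Lbig}
\inf_j\nu_jl_j\to\infty,\qquad\sup_jn_j^6e^{-\delta\nu_jl_j}\to0\qquad\text{as }L\to\infty .
\end{equation}

All the profiles below are even in $t$ and we describe them for $t\geq0$. The estimates for $t<0$ are the same. Every smooth transition is a rescaled copy of a fixed one.

Let $\lambda_0$ be a smooth odd function which rises from $0$ at $t=0$ to $(1+\delta)\nu_0$ at $t=l_0$ and then stays constant. For $j\geq1$ let $\lambda_j$ rise from $(1-2\delta)\nu_j$ to $(1+\delta)\nu_j$ across the interval $[\tau_{j-1}+2l_{j-1},\tau_j-2l_j]$, which has length $l_j$, and be constant on either side. Define $\phi_j$ by
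\[
\dot\phi_j=-\lambda_j\phi_j,\qquad\phi_0(0)=1,\qquad\phi_{j+1}(\tau_j)=\phi_j(\tau_j).
\]
For $|t-\tau_j|\leq2l_j$ the decay rates are constant and satisfy
\begin{equation}\label{rates}
\lambda_{j+1}\leq(1-\delta)\nu_j,\qquad\lambda_j=(1+\delta)\nu_j .
\end{equation}
So $\phi_{j+1}$ takes over from $\phi_j$ at $\tau_j$, although it belongs to a larger wavenumber. We need three kinds of profile:
\begin{itemize}
\item $f_j$ is $\phi_j$ times a cutoff which equals $1$ on $[\tau_{j-1}-l_{j-1},\tau_j+l_j]$ and vanishes outside $[\tau_{j-1}-2l_{j-1},\tau_j+2l_j]$, with no cutoff on the left when $j=0$;
\item $b_j$ is $n_j^2\phi_j(\tau_j)e^{-\nu_j(t-\tau_j)}$ times a cutoff which equals $1$ for $|t-\tau_j|\leq l_j$ and vanishes for $|t-\tau_j|\geq2l_j$;
\item $\psi$ is $\phi_0$ times a cutoff which equals $1$ for $t\leq l_0$ and vanishes for $t\geq2l_0$.
\end{itemize}
For $j\geq2$ we have $f_j\leq\exp(-\nu_{j-1}l_{j-1}/2)$ and $b_j\leq n_j^2\exp(-\nu_{j-1}l_{j-1}/2)$. These bounds decay faster than any power of $n_j$. Hence all the sums below are smooth and vanish for $|t|\geq T$.

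Write $S_j=\sin(n_j\xi_j+\varphi_j)$ and $C_j=\cos(n_j\xi_j+\varphi_j)$, where $\xi_j$ is $x$ or $y$ and $\varphi_j$ is a constant. These have period $2\pi N$, and
\[
(\Delta+1)(f_jS_j)=r_jS_j,\qquad r_j\equiv\ddot f_j-\nu_j^2f_j,
\]
and likewise with $C_j$. We divide $[0,T)$ into three kinds of zone, and take $L$ large enough for the following statements to hold.

In the \emph{core} $t\leq2l_0$ only $f_0$ and $\psi$ are present. For $m\leq3$,
\begin{equation}\label{core}
|\partial_t^mf_0|+|\partial_t^m\psi|\lesssim\nu_0^mf_0,\qquad\dot f_0^2+\nu_0^2\psi^2\geq\nu_0^2f_0^2 .
\end{equation}

In the \emph{crossing zone} $|t-\tau_j|\leq l_j$ only $f_j$, $f_{j+1}$ and $b_j$ are present, and each is an exact exponential. Here $\ddot b_j=\nu_j^2b_j$, and by \eqref{rates} $b_j/n_j^2$ lies between $f_j$ and $f_{j+1}$.

In the \emph{single zone} $j$, which precedes the crossing zone at $\tau_j$, we have $f_j=\phi_j$. By \eqref{rates} and \eqref{Lbig} the other profiles, multiplied by their oscillating factors and differentiated up to three times, are $o(1)f_j$ as $L\to\infty$, uniformly in $j$. In each construction below the field due to $f_j$ is $\gtrsim\delta f_j$ throughout this zone. The other profiles can therefore be ignored there.

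Outside the core, wherever $f_j=\phi_j$, we have for $m\leq3$
\begin{equation}\label{out}
\partial_t^mf_j=(1+O(\delta))(-\nu_j)^mf_j,\qquad|r_j|+|\dot r_j|/\nu_j\lesssim\delta\nu_j^2f_j .
\end{equation}

\subsection*{The four fields in the slab}
For \eqref{ma} and \eqref{mb} take $\xi_j=x$ for even $j$, $\xi_j=y$ for odd $j$, and $\varphi_j=0$. Let $e_x,e_y,e_t$ be the coordinate unit vectors. Put
\[
p=\sum_jf_jC_j,\qquad J=\nabla p-\sum_jn_j^{-1}r_jS_j\,e_{\xi_j},
\]
so that $\Div J+p=0$. In the core and the crossing zones, the $j$th term of the residual is $\lesssim\delta n_jf_j|S_j|=\delta|\partial p/\partial\xi_j|$. In a single zone $|\nabla p|\gtrsim\nu_jf_j$ and the residual is $\lesssim\delta\nu_jf_j$. This gives \eqref{ma}.

For \eqref{mb} put
\[
E=\nabla\Div\Pi+\Pi+\Curl\Pi,\qquad\Pi=\sum_jf_jS_j\,e_{\xi_j}+\nu_0\psi C_0\,e_y,
\]
so that $\Curl E-E=-(\Delta+1)\Pi$. The $j$th term contributes to $E$
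\[
(-\nu_j^2f_jS_j,\ \dot f_jS_j,\ n_j\dot f_jC_j)\quad(j\text{ even}),\qquad(-\dot f_jS_j,\ -\nu_j^2f_jS_j,\ n_j\dot f_jC_j)\quad(j\text{ odd}).
\]
In a single zone $|E|\gtrsim n_j\nu_jf_j$, while the residual is $\lesssim\delta\nu_j^2f_j$. In the core $E_y^2+(E_t/n_0)^2=\dot f_0^2+\nu_0^2\psi^2\geq\nu_0^2f_0^2$, while the residual is $\lesssim\nu_0^2f_0$. In a crossing zone let $i$ and $k$ be the even and odd indices present, and put $X_i=f_iS_i$ and $X_k=f_kS_k$. Then
\[
-\lambda_iX_iE_x-\lambda_kX_kE_y=\lambda_i\nu_i^2X_i^2+\lambda_k\nu_k^2X_k^2 .
\]
Thus $|E|\gtrsim\nu_i^2(|X_i|+|X_k|)$, and the residual is at most $O(\delta)$ times this. This gives \eqref{mb}.

For \eqref{mc} and \eqref{md} take $\xi_j=x$ for all $j$. We choose the constants $\varphi_j$ successively so that, when $n_{j+1}/n_j=(m+1)/m$,
\[
n_{j+1}x+\varphi_{j+1}=\frac{m+1}{m}(n_jx+\varphi_j)+\frac{\pi}{2m}.
\]
Then $S_j$ and $S_{j+1}$ have no common zero. As $m$ takes finitely many values,
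\begin{equation}\label{gap}
|S_j|+|S_{j+1}|\geq c_\delta>0,
\end{equation}
where here and below $c_\delta$ depends only on $\delta$.

For a symmetric matrix field $\Theta$, let $\mathcal S\Theta$ be the columnwise curl of $\Theta$ plus its transpose. It is symmetric and trace-free, and $\Div\mathcal S\Theta=\Curl\Div\Theta$. Hence
\begin{equation}\label{pot}
u=\Curl\Div\Theta,\qquad\sigma=2\epsilon(u)-\mathcal S(\Delta+1)\Theta
\end{equation}
satisfy all the equalities in \eqref{mc}. With $e_{ab}=e_a\otimes e_b+e_b\otimes e_a$ we take
\[
\Theta=\sum_{j\ \rm even}f_jC_j\,e_{xy}+\sum_{j\ \rm odd}f_jC_j\,e_{xt}+\psi S_0\,e_{xt}.
\]
The non-zero strain components produced by the $j$th term are
\begin{align*}
&\epsilon_{xx}=-\epsilon_{tt}=n_j^2\dot f_jC_j,&&2\epsilon_{xt}=n_j(\ddot f_j+n_j^2f_j)S_j&&(j\text{ even}),\\
&2\epsilon_{xy}=-n_j(\ddot f_j+n_j^2f_j)S_j,&&2\epsilon_{yt}=(\partial_t^3f_j+n_j^2\dot f_j)C_j&&(j\text{ odd}).
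\end{align*}
Even and odd terms occupy different components and cannot cancel. So with $F=\max_if_i$, in the single and crossing zones of index $j$ we have $|\epsilon(u)|\gtrsim n_j^2\nu_jF$, while the residual is $\lesssim\delta n_j\nu_j^2F$. In the core the last term of $\Theta$ gives $2\epsilon_{xy}=n_0(\ddot\psi+n_0^2\psi)C_0$. Hence $|\epsilon_{xt}|\gtrsim f_0|S_0|$ and $|\epsilon_{xx}|+|\epsilon_{xy}|\gtrsim\nu_0f_0|C_0|$ there, while the residual is $\lesssim\nu_0^2f_0$. This gives \eqref{mc}. Counting the core as a zone of index $0$, it also gives
\begin{equation}\label{lowc}
|\epsilon(u)|\geq c_\delta n_j^3F .
\end{equation}

For \eqref{md} put
\begin{equation}\label{potd}
E=\nabla\Div\Pi+\Pi+We_y,\qquad\Pi=\sum_jf_jS_j\,e_t,\qquad W=\psi C_0+\sum_jb_jS_j,
\end{equation}
so that $\Curl\Curl E-E=-(\Delta+1)(\Pi+We_y)$. The $j$th term of $\Pi$ contributes
\[
(n_j\dot f_jC_j,\ 0,\ (\ddot f_j+f_j)S_j)
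\]
to $E$. In a single zone $|E|\gtrsim n_j\nu_jf_j$, while the residual is $\lesssim\delta\nu_j^2f_j$. In the core $|E_t|\gtrsim f_0|S_0|$ and $|E_x|+|E_y|\gtrsim\nu_0f_0|C_0|$, while the residual is $\lesssim\nu_0^2f_0$.

In a crossing zone $(\Delta+1)W=0$, so the residual is $\lesssim\delta\nu_j^2F(|S_j|+|S_{j+1}|)$. For $i=j,j+1$, the $i$th term contributes a vector of length $(1+O(\delta))f_i$ to $(E_x/(n_j\nu_j),E_t/n_j^2)$. If one of $f_j,f_{j+1}$ is at least twice the other, it follows that $|E|\gtrsim n_j\nu_jF$. Otherwise $b_j\gtrsim n_j^2F$. Then $E_y=b_jS_j$ controls $n_j^2F|S_j|$, and therefore
\[
|E_y|+|E_t|\gtrsim n_j^2F(|S_j|+|S_{j+1}|).
\]
This gives \eqref{md}. Together with \eqref{gap} it also gives, in every zone of index $j$,
\begin{equation}\label{lowd}
|E|\geq c_\delta n_j^2F .
\end{equation}

\subsection*{Bending the slab}
Now fix $\delta$, $N$ and $L$, and let $R$ be a large multiple of $N$. Map $(x,y,t)$ to the point with cylindrical coordinates $(\varrho,\vartheta,z)$ given by
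\[
\varrho+iz=R^2+Re^{(t+ix)/R},\qquad\vartheta=\pm y/R^2,
\]
with the sign that preserves orientation. This embeds the slab $|t|\leq T+1$, taken with periods $2\pi R$ and $2\pi R^2$, as a toroidal shell. The coordinates are orthogonal, with scale factors $e^{t/R}$, $\varrho/R^2$ and $e^{t/R}$. These are $1+O(1/R)$. Their derivatives, and those of the unit vectors $e_x,e_y,e_t$, are $O(1/R)$. Here the constants may depend on $\delta$ and $L$, but not on $j$.

For \eqref{mc} keep the components of $\Theta$ in this frame, and define $u$ and $\sigma$ by \eqref{pot} with Euclidean derivatives. The equalities in \eqref{mc} remain exact. The strain and the residual involve at most three derivatives of $\Theta$, so their components change by $O(1/R)n_j^3F$. By \eqref{lowc} this is at most $\delta|\epsilon(u)|$ for large $R$.

For \eqref{md} treat $\Pi$ in the same way, using \eqref{lowd}. Replace $We_y$ in \eqref{potd} by $\widetilde W=(R^2/\varrho)^{1/2}We_y$. This field is azimuthal and axisymmetric, and $(t,x)$ are conformal coordinates in the meridian plane. Hence
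\[
\Curl\Curl\widetilde W-\widetilde W=-(R^2/\varrho)^{1/2}\Big[e^{-2t/R}(W_{xx}+W_{tt})+W-\frac{3W}{4\varrho^2}\Big]e_y .
\]
In the slab both $|W|$ and $|W_{xx}+W_{tt}+W|$ were $\lesssim|E|$. So this part of the residual also changes by only $O(1/R)|E|$.

For \eqref{ma} and \eqref{mb} replace the coordinate $t$ by $\int_0^te^{2s/R}\varrho(x,s)R^{-2}\,ds$. The resulting embedding $\Psi$ preserves volume, and $\nabla\Psi$ is within $O(1/R)$ of a rotation. Transport $p$ as a scalar, $J$ by $\nabla\Psi$, and $E$ by $(\nabla\Psi)^{-T}$. Then $\nabla p$ is transported by $(\nabla\Psi)^{-T}$, $\Curl E$ is transported by $\nabla\Psi$, and the equation $\Div J+p=0$ is preserved. The inequalities survive for large $R$, and Theorem \ref{modes} is proved.

\section{Application to two lossless phases}\label{two}
We now prove part (ii) of Theorem \ref{main}. Choose two lossless phases, labelled $1$ and $2$, which violate (C).

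Let $G_\theta$ be the closure of the set of effective tensors of their periodic mixtures with volume fraction $\theta$, and let $G$ be the union of these sets. In electromagnetism the elements are pairs $(\varepsilon_*,\mu_*)$ due to one microstructure. We use the following known results (Allaire 2002, chapter 2; Raitums 2001; Tartar 2009).
\begin{itemize}
\item The set $G$ is closed under further mixing. Every measurable field with values in $G$ is an H-limit of two-phase bodies. If its values lie in $G_{1/2}$, the characteristic functions can be taken to converge weakly to $1/2$.
\item For two distinct isotropic conductors in three dimensions, $G_{1/2}$ contains a neighbourhood of some $a_0I$ in the symmetric matrices. Indeed, all the inequalities in the Murat--Tartar and Lurie--Cherkaev description of $G_{1/2}$ are strict when $a_0$ lies strictly between the Hashin--Shtrikman bounds.
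\end{itemize}

Our aim is to find an H-limit of two-phase bodies in which \eqref{wave}, with $h=0$, has a real solution $0\neq u_*\in C_c^\infty(\Gamma)$. It suffices to do this in $\mathbb R^3$ at one frequency. The scaling $x\mapsto k(x-x_0)$ then places the support in a ball of radius $R_0/\omega$.

We will repeatedly use the following remark. If vector fields $a$ and $b$ satisfy $|b|\lesssim\delta|a|$, then
\begin{equation}\label{Sig}
\Sigma=I+\frac{a\otimes b+b\otimes a}{|a|^2}-\frac{(a\cdot b)\,a\otimes a}{|a|^4},
\end{equation}
with $\Sigma=I$ where $a=0$, is measurable, symmetric, equal to $I+O(\delta)$, and maps $a$ to $a+b$.

\subsection*{Acoustics}
By \eqref{ma} and \eqref{Sig}, $\Div(\Sigma\nabla p)+p=0$. For small $\delta$ the field $A_*=a_0\Sigma$ takes values in $G_{1/2}$. The limiting compressibility is the constant $(1/\kappa_1+1/\kappa_2)/2$. So $p$ is the required solution.

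\subsection*{Elastodynamics}
Let $A_1$ and $A_2$ be the elasticity tensors of the phases. The laminates of Francfort and Murat (1986) show that $G_{1/2}$ contains
\[
A_*=A_1+(A_2-A_1)[2I+\Lambda(A_2-A_1)]^{-1},\qquad\Lambda=\int\Lambda(n)\,dm(n),
\]
for every probability measure $m$ on the unit sphere. Here
\[
\mu_1\Lambda(n)\tau=\tfrac12(\tau n\otimes n+n\otimes\tau n)-c\,(n\cdot\tau n)\,n\otimes n,\qquad c=\frac{3\kappa_1+\mu_1}{3\kappa_1+4\mu_1}\in(0,1).
\]
Given trace-free $\epsilon$ and $\sigma$, put $\tau=\sigma-2\mu_1\epsilon$. Then $A_*\epsilon=\sigma$ provided
\begin{equation}\label{need}
\Lambda\tau=\epsilon-\tau/(\mu_2-\mu_1).
\end{equation}
For the uniform measure $dn$ we have $\Lambda\tau=b\tau$ on trace-free matrices, with $b$ a scalar. In that case $A_*$ is isotropic, with a shear modulus $\mu_0\neq\mu_1$ determined by $1/(2\mu_0-2\mu_1)=b+1/(\mu_2-\mu_1)$. If $|\sigma-2\mu_0\epsilon|=O(\delta)|\epsilon|$, the right side of \eqref{need} is $b\tau+O(\delta)|\tau|$, with constants now depending on the phases.

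To solve \eqref{need} take $dm=(1+\phi)\,dn$, where $\phi$ is a polynomial of degree at most four with mean zero. For trace-free $\tau\neq0$, the map $\phi\mapsto\int\phi\,\Lambda(n)\tau\,dn$ is onto the symmetric matrices. For if a symmetric matrix $s$ is orthogonal to its range, then $s\cdot\Lambda(n)\tau$ is constant on the sphere, that is,
\[
|n|^2(sn\cdot\tau n)-c\,(n\cdot sn)(n\cdot\tau n)={\rm const}\,|n|^4 .
\]
The polynomial $|n|^2$ is irreducible and does not divide $n\cdot\tau n$, so $s$ is a multiple of $I$. As $c\neq1$ and $n\cdot\tau n$ is not constant on the sphere, that multiple is zero.

The right inverse of least norm is therefore continuous in $\tau$, and bounded on the compact set $|\tau|=1$. For small $\delta$ we can thus solve \eqref{need} with $|\phi|<1$, measurably in $(\epsilon,\sigma)$. Apply this at each point to the pair $(\epsilon(u),\mu_0\sigma)$ from \eqref{mc}, taking $\phi=0$ where $\epsilon(u)=0$. We obtain $A_*(x)\in G_{1/2}$ with $\Div(A_*\epsilon(u))+\mu_0u=0$. The limiting density is the constant $(\rho_1+\rho_2)/2$, so $u$ is the required solution.

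\subsection*{Electromagnetism}
Put $s=\varepsilon_2/\varepsilon_1$ and $t=\mu_2/\mu_1$. These are not both $1$.

If $t=1$, all mixtures have the same permeability, and their permittivities fill a neighbourhood of some $\varepsilon_0I$. By \eqref{md} and \eqref{Sig}, $\Curl\Curl E=\Sigma E$, and we take $\varepsilon_*=\varepsilon_0\Sigma$. If $s=1$ we take $\mu_*=\mu_0\Sigma$ instead, and use the non-zero field $u_*=\Curl E$, which satisfies $\Curl(\Sigma^{-1}\Curl u_*)=u_*$.

If $s=t$, then $G$ contains $(\varepsilon_1a_0\Sigma,\mu_1a_0\Sigma)$ for all symmetric $\Sigma$ near $I$. By \eqref{mb} and \eqref{Sig}, $\Curl E=\Sigma E$. Hence $\Curl(\Sigma^{-1}\Curl E)=\Sigma E$, as required.

The remaining case is reduced to $t=1$ by finding two isotropic mixtures with the same permeability and different permittivities. A coated sphere assemblage, with core modulus $z_c$ in volume fraction $f$ and coating modulus $z_m$, has effective modulus $z_*$ given by
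\[
\frac{z_*-z_m}{z_*+2z_m}=f\,\frac{z_c-z_m}{z_c+2z_m}
\]
(Hashin and Shtrikman 1962). The two choices of coating give two curves from $(1,1)$ to $(s,t)$ in the plane of $(\varepsilon_*/\varepsilon_1,\mu_*/\mu_1)$. Each is a graph over the second coordinate. Their tangents at $(1,1)$ are
\[
\Big(\frac{s-1}{s+2},\ \frac{t-1}{t+2}\Big)\quad\text{and}\quad\Big(\frac{(s-1)(2s+1)}{s},\ \frac{(t-1)(2t+1)}{t}\Big).
\]
These are parallel only when $s=t$ or $st=1$. So if $st\neq1$ the curves differ, and they supply the two mixtures.

If $st=1$, first replace phase $2$ by a point $(\tilde s,\tilde t)$ of the first curve with $f$ small. Then $\tilde s-1$ and $\tilde t-1$ are non-zero and have opposite signs, and
\[
\tilde s\tilde t=1+\frac{3f(s-1)^2}{(s+2)(2s+1)}+O(f^2)\neq1 .
\]
The preceding argument now applies.

\subsection*{Non-existence of a local principle}
Suppose \eqref{loc} holds. Solutions are then unique, because a solution $w$ of the homogeneous problem satisfies $\int h\cdot w=-B(u,w)=0$ for every $h$. The solution operator $\mathcal R_\chi:h\mapsto u$ is symmetric and defined on all of $L^2(\Gamma)$, so it is bounded.

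Inserting one fixed $\xi$ in \eqref{loc} shows that $\langle h,\mathcal R_\chi h\rangle''$ is bounded above, independently of the body. Replacing $h$ by $e^{ik\pi/4}h$ for $k=1,2,3$ bounds $|\langle h,\mathcal R_\chi h\rangle|$. By polarization and the uniform boundedness principle,
\begin{equation}\label{ub}
\sup_\chi\|\mathcal R_\chi\|_{L^2\to L^2}<\infty .
\end{equation}

Now take two-phase bodies H-converging to the medium constructed above, and let $u_n$ be their solutions for $h=u_*$. By \eqref{ub} the $u_n$ are bounded in $L^2$. By the real part of \eqref{weak} with $v=\overline u_n$, so are the $\D u_n$. Let $u$ be a weak limit. It satisfies
\[
\D^*(A_*\D u)-\omega^2M_*u=u_*\qquad\text{in }\Gamma .
\]
In acoustics and elastodynamics this follows from \eqref{H} and Rellich's theorem. In electromagnetism one applies \eqref{H} twice, to $(X_n,a_n)=(u_n,\varepsilon_n)$ and to $(X_n,a_n)=(\mu_n^{-1}\Curl u_n,\mu_n)$.

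Multiply this equation by $u_*$ and integrate. The left side vanishes, since $u_*$ is a compactly supported solution of the homogeneous equation. Thus $\int|u_*|^2=0$. This contradiction completes the proof of Theorem \ref{main}.

We have also shown that \eqref{ub} is false for these two phases. The response to a fixed interior source, at a fixed frequency and in a fixed domain, admits no bound valid for all arrangements.

\section{Application to Tomography}
Suppose the phases satisfy the hypotheses of Theorem \ref{main}(i), and let $\gamma$ be as given there. Take $h=0$. Boundary measurements on an unknown body determine the symmetric map $\mathcal N:q\mapsto u_\partial$. By \eqref{vp}, for every $q$ and every trial pair,
\begin{equation}\label{tomo}
-\langle q,\mathcal Nq\rangle''\leq Y_\gamma(\uu,\uG).
\end{equation}
The right side is an affine function of the unknown $\chi_j$. The trial fields need not be adapted to the interfaces, even where a phase is lossless.

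These inequalities contain all the information in the data. Suppose a body $\chi$, with boundary map $\mathcal N_\chi$, satisfies every one of them. Minimizing over the trial fields gives
\[
\langle q,(\mathcal N-\mathcal N_\chi)q\rangle''\geq0\qquad\text{for all }q.
\]
Multiplying $q$ by a constant of modulus one shows that this quadratic form vanishes, and then symmetry gives $\mathcal N_\chi=\mathcal N$. The bodies consistent with the measurements are therefore exactly those whose characteristic functions lie in the convex set defined by \eqref{tomo}. Whether there is only one such body is a separate question, which we do not address.

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Alessandrini, G. (2012). Strong unique continuation for general elliptic equations in 2D. \emph{J. Math. Anal. Appl.} 386, 669--676.
\item Allaire, G. (2002). \emph{Shape Optimization by the Homogenization Method}. Springer.
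\item Barnsley, M. F. and P. D. Robinson (1974). Bivariational bounds. \emph{Proc. R. Soc. Lond. A} 338, 527--533.
\item Berryman, J. G. and R. V. Kohn (1990). Variational constraints for electrical-impedance tomography. \emph{Phys. Rev. Lett.} 65, 325--328.
\item Cherkaev, A. V. and L. V. Gibiansky (1994). Variational principles for complex conductivity, viscoelasticity, and similar problems in media with complex moduli. \emph{J. Math. Phys.} 35, 127--145.
\item Costabel, M. (1990). A remark on the regularity of solutions of Maxwell's equations on Lipschitz domains. \emph{Math. Methods Appl. Sci.} 12, 365--368.
\item Demchenko, M. N. (2012). Nonunique continuation for the Maxwell system. \emph{J. Math. Sci.} 185, 554--566.
\item Eller, M. and I. M. Karabash (2024). Homogenization and nonselfadjoint spectral optimization for dissipative Maxwell eigenproblems. arXiv:2401.01049.
\item Filonov, N. (2001). Second-order elliptic equation of divergence form having a compactly supported solution. \emph{J. Math. Sci.} 106, 3078--3086.
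\item Francfort, G. A. and F. Murat (1986). Homogenization and optimal bounds in linear elasticity. \emph{Arch. Rational Mech. Anal.} 94, 307--334.
\item Graham, I. G. and S. A. Sauter (2020). Stability and finite element error analysis for the Helmholtz equation with variable coefficients. \emph{Math. Comp.} 89, 105--138.
\item Hashin, Z. and S. Shtrikman (1962). A variational approach to the theory of the effective magnetic permeability of multiphase materials. \emph{J. Appl. Phys.} 33, 3125--3131.
\item H\"ormander, L. (1985). \emph{The Analysis of Linear Partial Differential Operators III}. Springer.
\item Krymskii, S., A. Logunov and F. Pagano (2025). Eigenfunctions with double exponential rate of localization. arXiv:2501.15354.
\item Lin, C.-L., G. Nakamura, G. Uhlmann and J.-N. Wang (2011). Quantitative strong unique continuation for the Lam\'e system with less regular coefficients. \emph{Methods Appl. Anal.} 18, 85--92.
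\item Makrakis, G., C. Makridakis, D. Mitsoudis, M. Plexousakis and T. Pryer (2025). Variational principles for the Helmholtz equation: application to finite element and neural network approximations. arXiv:2511.13217.
\item Miller, K. (1974). Nonunique continuation for uniformly parabolic and elliptic equations in self-adjoint divergence form with H\"older continuous coefficients. \emph{Arch. Rational Mech. Anal.} 54, 105--117.
\item Miller, O. D. et al. (2016). Fundamental limits to optical response in absorptive systems. \emph{Opt. Express} 24, 3329--3364.
\item Milton, G. W., P. Seppecher and G. Bouchitt\'e (2009). Minimization variational principles for acoustics, elastodynamics and electromagnetism in lossy inhomogeneous bodies at fixed frequency. \emph{Proc. R. Soc. A} 465, 367--396. arXiv:0807.1336.
\item Milton, G. W. and J. R. Willis (2010). Minimum variational principles for time-harmonic waves in a dissipative medium and associated variational principles of Hashin--Shtrikman type. \emph{Proc. R. Soc. A} 466, 3013--3032.
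\item Moiola, A. and E. A. Spence (2014). Is the Helmholtz equation really sign-indefinite? \emph{SIAM Rev.} 56, 274--312.
\item Pli\'s, A. (1963). On non-uniqueness in Cauchy problem for an elliptic second order differential equation. \emph{Bull. Acad. Polon. Sci.} 11, 95--100.
\item Raitums, U. (2001). On the local representation of G-closure. \emph{Arch. Rational Mech. Anal.} 158, 213--234.
\item Tartar, L. (2009). \emph{The General Theory of Homogenization}. Springer.
\end{list}
\end{small}
\end{document}
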